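\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ds}{\mathcal{D}^\#}
\newcommand{\Qs}{Q^\#}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\as}[1]{\langle #1\rangle}

\begin{document}

\title[Uniqueness of Dirichlet extensions]{Uniqueness of Dirichlet extensions without a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haeseler, Keller, Lenz, Masamune and Schmidt proved that, under a maximum principle, a Dirichlet form differs from a given extension if and only if Green's formula fails for a positive integrable subharmonic function. We prove a localized version of this criterion which holds for every pair of forms. We then show that the original criterion detects all extensions of a regular form, before and after adding any measure of finite energy to the speed measure, exactly when the form comes from a measurable graph. For such forms we characterize uniqueness among all Dirichlet extensions, killing included. The main tool is a dichotomy for arbitrary Dirichlet forms. It implies that uniqueness fails on every manifold. Finally, we show that no Borel condition characterizes uniqueness in general.
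\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Building on work of Grigor'yan/Masamune \cite{GM}, the paper \cite{HKLMS} describes global properties of a Dirichlet form $Q$ through Green's formula
\begin{equation}\label{GF}\tag{GF}
\int_X L'u\,dm=0 .
\end{equation}
Its main result on extensions, \cite[Theorem~2.8]{HKLMS}, concerns a Dirichlet form $\Qs$ extending $Q$ and the operator $L'$ associated with this pair. It assumes the maximum principle (MP), which says that the resolvent of $\Qs$ at $1$ dominates that of $Q$. It states that $Q\neq\Qs$ is then equivalent to
\begin{itemize}
\item[(P)] There is $u\in D(L')\cap L^1(X,m)$ with $u\ge0$, $L'u\le0$ and $L'u\ne0$.
\end{itemize}

The later general theory also works with domination \cite{LSW,Rob,Sch2,KLSSW}. Extensions without domination are known from examples \cite[Example~3.15]{Sch1}, and the regular extensions of one-dimensional Brownian motion are described in \cite{LY}. We are not aware of a general result on them. Here we drop (MP) and address three questions:
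\begin{itemize}
\item What replaces (P) for an arbitrary pair of forms?
\item For which $Q$ does (P) detect every proper extension?
\item Which $Q$ are \emph{maximal}, i.e., have no proper Dirichlet extension?
\end{itemize}

Section~\ref{s:pairs} answers the first question. With no hypothesis at all, $Q\ne\Qs$ holds if and only if (P) holds on some measurable subset of $X$ (Theorem~\ref{t:pairs}). This contains the theorem of \cite{HKLMS}. Passing to subsets cannot be avoided: (P) detects all forms between $Q$ and $\Qs$ only if all of them satisfy (MP) (Theorem~\ref{t:sharp}).

Section~\ref{s:dichotomy} contains the main tool. Every set of positive measure has a subset $A$ of positive measure such that the form domain contains either all of $L^2(A)$ or no nonzero element of it (Theorem~\ref{t:dichotomy}). A set of the second kind yields a proper extension which (P) does not detect. Hence a maximal form must be bounded on each member of an exhaustion of $X$.

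In Section~\ref{s:graphtype} we consider forms for which such sets provide a form core, and call them \emph{of graph type}. For them (MP) is automatic. We characterize maximality by the failure of (P) for one canonical extension together with a condition on the killing term (Theorem~\ref{t:unique}).

Section~\ref{s:regular} answers the second and third questions for regular forms, once one asks for stability under adding mass to the speed measure. The forms for which (P) detects every proper extension in this stable sense are exactly those of graph type (Theorem~\ref{t:regular}).

For a single fixed measure this leaves a gap, namely forms which are bounded on an exhaustion but are not of graph type. We give no characterization for them. Instead, Section~\ref{s:borel} shows that no criterion of the usual kind exists: on a countable space, neither the second nor the third question defines a Borel set of forms (Theorem~\ref{t:borel}). Graphs, weighted manifolds and metric graphs do not fall into the gap. They are treated in Sections~\ref{s:graphs} and~\ref{s:manifolds}.

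\medskip
\textbf{Notation.} The following objects recur.
\begin{itemize}
\item $\D$, $\Ds$ -- the domains of $Q$ and $\Qs$; $G$, $G^\#$ -- their resolvents at $1$ (Section~\ref{s:setup}).
\item $\D_A$ -- the functions in $\D$ which vanish outside $A$ (Section~\ref{s:setup}).
\item $E$, $k$, $Q^{\max}$ -- main part, killing density and reflected form (Section~\ref{s:graphtype}).
\item $Q^\mu$ -- the form $Q$ considered on $L^2(X,m+\mu)$ (Section~\ref{s:regular}).
\end{itemize}

\section{The set up}\label{s:setup}

Let $(X,m)$ be a $\sigma$-finite measure space. All functions are real valued, all sets are measurable, and relations between them are understood up to null sets. We regard $L^2(A)$ as a subspace of $L^2=L^2(X,m)$.

Let $Q$ be a Dirichlet form on $L^2$ with domain $\D$, generator $L\ge0$ and semigroup $T_t=e^{-tL}$. We write $G=(L+1)^{-1}$ and $\as{u,v}_Q=Q(u,v)+\as{u,v}$, and set $Q(u)=\infty$ for $u\notin\D$. For $A\subseteq X$ let $\D_A=\D\cap L^2(A)$.

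Recall from \cite{FOT} that $\D$ is a lattice with $\|u\wedge v\|_Q\le\|u\|_Q+\|v\|_Q$, and that $\D\cap L^\infty$ is an algebra which is dense in $\D$. We also use the following known facts.
\begin{itemize}
\item[(F1)] If $u,v\in\D$ are nonnegative and $uv=0$, then $Q(u,v)\le0$. In particular, $\|u_+\|_Q^2\le\as{u,u_+}_Q$ for all $u\in\D$.
\item[(F2)] If $u_n\to u$ in $L^2$ and $\sup_nQ(u_n)<\infty$, then $u\in\D$ and $u_n\to u$ weakly in $\D$.
\item[(F3)] If $1_A\in\D$ and $f\in\D\cap L^\infty$, then $Q(1_Af)-Q(1_Af^2,1_A)\le Q(f)$; see \cite[Theorem~3.1]{Sch2}.
\item[(F4)] Suppose $\D_A$ is dense in $L^2(A)$, and let $T^A_t$ be the semigroup of the restriction of $Q$ to $\D_A$. Then $(T_{t/n}1_A)^nf\to T_t^A(1_Af)$ in $L^2$ for all $f\in L^2$ and $t>0$. This is Kato's product formula \cite{Kato}, see also \cite[Theorem~S.21]{RS}.
\end{itemize}

A \emph{Dirichlet extension} of $Q$ is a Dirichlet form $\Qs$ on $L^2$ whose domain $\Ds$ contains $\D$ and which agrees with $Q$ on $\D$. As in \cite{HKLMS}, we write $u\in D(L')$ and $L'u=w$ if $u\in\Ds$, $w\in L^2$ and $\Qs(u,v)=\as{w,v}$ for all $v\in\D$. Condition (MP) means $Gf\le G^\#f$ for all $0\le f\in L^2$.

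The form $\Qs$ is a \emph{Silverstein extension} if $u\in\Ds$, $v\in\D$ and $|u|\le|v|$ imply $u\in\D$. This is equivalent to domination of the resolvents for all parameters, see \cite{Ouh} and \cite[Lemma~2.2]{Sch2}.

\section{Arbitrary pairs of Dirichlet forms}\label{s:pairs}

In this section $\Qs$ is a Dirichlet extension of $Q$, and $q(u,v)=\as{u,v}_{\Qs}$.

\subsection{The localized criterion}

\begin{definition}
For $\Omega\subseteq X$ we say that (P$_\Omega$) holds if there are $0\le u\in\Ds_\Omega\cap L^1$ and $0\ge w\in L^2$ such that $\Qs(u,v)=\as{w,v}$ for all $v\in\D_\Omega$, and $w$ is not orthogonal to $\Ds_\Omega$.
\end{definition}

Thus (P$_X$) is (P). We do not require $\D_\Omega$ to be dense in $L^2(\Omega)$.

\begin{theorem}[Characterization of $Q=\Qs$]\label{t:pairs}
The following assertions are equivalent:
\begin{itemize}
\item[(i)] $Q\ne\Qs$.
\item[(ii)] {\rm(P$_\Omega$)} holds for some $\Omega$.
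\item[(iii)] For some $\Omega$ there is a nontrivial $0\le h\in\Ds_\Omega\cap L^1\cap L^\infty$ with $q(h,v)=0$ for all $v\in\D_\Omega$.
\item[(iv)] There is $u\in D(L')$ with $L'u\in L^1$ and $\int_{\{u>0\}}L'u\,dm<0$.
\end{itemize}
If {\rm(MP)} holds, one can take $\Omega=X$ in {\rm(ii)} and {\rm(iii)}, and $u\ge0$ in {\rm(iv)}.
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (iii), (iv): As in \cite{HKLMS}, choose $0\le f\in L^1\cap L^\infty$ with $z=G^\#f-Gf\ne0$. Then $z\in L^1\cap L^\infty$ and $q(z,v)=0$ for all $v\in\D$, that is, $L'z=-z$. So $z$ or $-z$ satisfies (iv). If $z$ has constant sign, which is the case under (MP), then (iii) holds with $\Omega=X$ and $h=|z|$.

Otherwise let $\Omega=\{z>0\}$. Let $r\in\D_\Omega$ be the solution of
$$q(r,v)=-q(z_-,v)\qquad\text{for all } v\in\D_\Omega.$$
Then $h=z_++r\in\Ds_\Omega$ satisfies $q(h,v)=q(z,v)=0$ for $v\in\D_\Omega$. It remains to show $0\le r\le Gf$, since this gives $z_+\le h\le G^\#f+Gf$.

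By (F1) we have $-q(r_-,r_-)\ge q(r,r_-)=-q(z_-,r_-)\ge0$, so $r\ge0$. Next put $y=r+z_--Gf$. As $z_-$ vanishes on $\Omega$ and $z_-\le Gf$, we have $y_+=(r-Gf)_+\in\D_\Omega$. Hence
$$q(y_+,y_+)\le q(y,y_+)=q(r+z_-,y_+)-\as{f,y_+}=-\as{f,y_+}\le0,$$
and $r\le Gf$ follows.

(iii) $\Longrightarrow$ (ii): Take $u=h$ and $w=-h$.

(ii) $\Longrightarrow$ (i): If $Q=\Qs$, then $u\in\D_\Omega$ and $Q(u)=\as{w,u}\le0$. Thus $\as{w,v}=Q(u,v)=0$ for all $v\in\D_\Omega=\Ds_\Omega$, a contradiction.

(iv) $\Longrightarrow$ (i): Suppose $Q=\Qs$ and let $v_n=(nu_+)\wedge1$. For $0<t\le1/n$ the function $u-tv_n$ is a normal contraction of $u$. Letting $t\to0$ in $Q(u-tv_n)\le Q(u)$ gives $\as{Lu,v_n}=Q(u,v_n)\ge0$. Now $n\to\infty$ contradicts (iv).
\end{proof}

\subsection{The role of the maximum principle}

We call a Dirichlet form $Q'$ \emph{intermediate} if it extends $Q$ and is extended by $\Qs$.

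\begin{theorem}[Necessity of the maximum principle]\label{t:sharp}
The following assertions are equivalent:
\begin{itemize}
\item[(i)] $\Qs$ is a Silverstein extension of $Q$.
\item[(ii)] The pair $Q,Q'$ satisfies {\rm(MP)} for every intermediate $Q'$.
\item[(iii)] The pair $Q,Q'$ satisfies {\rm(P)} for every intermediate $Q'\ne Q$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii): Let $G'$ be the resolvent of $Q'$ at $1$, let $f\ge0$ and put $z=G'f-Gf$. Since $z_-\le Gf$, we have $z_-\in\D$. So $0=q(z,z_-)\le-q(z_-,z_-)$, and $z\ge0$.

(ii) $\Longrightarrow$ (iii): This follows from Theorem~\ref{t:pairs}.

(iii) $\Longrightarrow$ (i): Suppose (i) fails. Then there are $u_0\in\Ds\setminus\D$ and $v\in\D$ with $0\le u_0\le v$. By (F2), $(u_0-\eps)_+\notin\D$ for some $\eps>0$. Hence $\Ds_\Omega\not\subseteq\D$ for $\Omega=\{v>\eps\}$.

The space $\D+\Ds_\Omega$ is invariant under normal contractions $C$, because $C(a+b)-C(a)$ vanishes wherever $b$ does. Its closure $\D'$ in $\Ds$ is therefore the domain of an intermediate form $Q'\ne Q$. We show that (P) fails for $Q'$. Let $0\le u\in\D'\cap L^1$ and $0\ge w\in L^2$ satisfy $\Qs(u,\cdot)=\as{w,\cdot}$ on $\D$.

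Put $\psi=(v/\eps)\wedge1$, and let $g\in\D$ with $\psi\le g\le1$. For $\alpha>0$ let $e$ minimize $\Qs(e)+\alpha\|e\|_2^2$ over $\{e\in\D'\mid e\ge g\}$. The Markov property gives $e\le1$. Comparison with $e+tu$, $t\ge0$, gives
$$\Qs(e,u)+\alpha\as{e,u}\ge0 .$$
We claim $e\in\D$. Let $a_n+b_n\to e$ in $\Ds$ with $a_n\in\D$ and $b_n\in\Ds_\Omega$. Since $\psi=1$ on $\Omega$,
$$((a_n+b_n)\wedge1-\psi)_+=(a_n\wedge1-\psi)_+\in\D .$$
These functions have bounded energy and converge to $e-\psi$ in $L^2$, so the claim follows from (F2). Consequently
$$0\le\as{w,e}+\alpha\as{e,u}\le\as{w,g}+\alpha\|u\|_1 .$$
Letting $\alpha\to0$ we find $\as{w,g}\ge0$. For $g_0\in\D$ with $0\le g_0\le1$, the choice $g=\psi\vee g_0$ now yields $\as{w,g_0}=0$. Such $g_0$ span a dense subspace of $L^2$, so $w=0$.
\end{proof}

\section{A dichotomy for Dirichlet forms}\label{s:dichotomy}

\begin{definition}
A set $A$ is \emph{$Q$-bounded} if $\D_A=L^2(A)$, and \emph{hollow} if $\D_A=\{0\}$. The form $Q$ is \emph{$\sigma$-bounded} if $X$ is a countable union of $Q$-bounded sets.
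\end{definition}

If $A$ is $Q$-bounded, then $Q$ is bounded on $L^2(A)$ by the closed graph theorem. Subsets and finite unions of $Q$-bounded sets are $Q$-bounded.

\begin{theorem}[Dichotomy]\label{t:dichotomy}
Every set of positive measure has a subset of positive measure which is $Q$-bounded or hollow. In particular, $Q$ is $\sigma$-bounded if and only if every hollow set is null.
\end{theorem}

We prove this by three lemmas. Let $0<m(Y)<\infty$ and assume that all hollow subsets of $Y$ are null. We have to find a $Q$-bounded subset of positive measure.

\begin{lemma}
For every $A\subseteq Y$ the space $\D_A$ is dense in $L^2(A)$.
\end{lemma}

\begin{proof}
For $B\subseteq A$ let $u_B\in\D_B$ solve $\as{u_B,v}_Q=\int v\,dm$ for all $v\in\D_B$. By (F1), $u_B\ge0$. If $N=B\cap\{u_B=0\}$ were not null, there would be a nontrivial $0\le v\in\D_N$. Then $0<\int v\,dm=\as{u_B,v}_Q\le0$ by (F1), which is absurd. So $u_B>0$ on $B$, and the functions $(nu_B)\wedge1\in\D_A$ converge to $1_B$ in $L^2$.
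\end{proof}

We may thus replace $Q$ by its restriction to $\D_Y$ and, after multiplying $Q$ and $m$ by a constant, assume $X=Y$ and $m(X)=1$. For a set $A$ and a finite partition $\cP$ of $X$ put
$$\sigma(A,t)=\as{T_t^A1_A,1_A},\qquad\sigma(\cP,t)=\sum_{C\in\cP}\sigma(C,t).$$
By the spectral theorem, $\sigma(A,t)$ is nonincreasing in $t$, tends to $m(A)$ as $t\to0$, and is positive if $m(A)>0$. By (F4),
\begin{equation}\label{e:kato}
\sigma(A,t)=\lim_{n\to\infty}\as{1_A,(T_{t/n}1_A)^n1}.
\end{equation}
Hence $\sigma(\cdot,t)$ is monotone and superadditive. In particular, $\sigma(\cP,t)$ does not increase when $\cP$ is refined.

\begin{lemma}\label{l:fine}
There is $t>0$ with $\inf_\cP\sigma(\cP,t)>0$.
\end{lemma}

\begin{proof}
Assume that the infimum is zero for all $t>0$. We claim that for each $\eps\in(0,1)$ there is a set $K$ with
\begin{equation}\label{e:ice}
m(K)+\sigma(X\setminus K,1)\le3\eps .
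\end{equation}
Given the claim, take such sets $K_n$ for $\eps=2^{-n}/6$, $n\ge1$. Then $N=X\setminus\bigcup_nK_n$ satisfies $m(N)\ge1/2$ and $\sigma(N,1)=0$, a contradiction.

To prove the claim, choose $M$ with $(1-\eps)^M\le\eps$ and put $\delta=\eps/(2M)$. Let $\cP_0=\{X\}$. For $j=1,\dots,M$ choose first a dyadic $t_j\in(0,1]$ and then a refinement $\cP_j$ of $\cP_{j-1}$ such that
$$\sigma(\cP_{j-1},t_j)>1-\delta,\qquad\sigma(\cP_j,t_j)<\delta .$$

Let $\tau=2^{-n}$ with $n$ large. For cells $C_0,\dots,C_l\in\cP_M$ put
$$p(C_0,\dots,C_l)=\as{1_{C_0},T_\tau1_{C_1}T_\tau\cdots T_\tau1_{C_l}}\ge0.$$
We have $\sum_Cp(C)=1$, and $T_\tau1\le1$ gives $\sum_Cp(C_0,\dots,C_l,C)\le p(C_0,\dots,C_l)$. So there is a random word $W$ over the alphabet $\cP_M$, with at most $2^n+1$ letters, which begins with $C_0\dots C_l$ with probability $p(C_0,\dots,C_l)$ for each $l\le2^n$.

For a union $A$ of cells and $t=l\tau$, we say that $W$ \emph{stays in $A$ until $t$} if it has at least $l+1$ letters and the first $l+1$ are contained in $A$. By \eqref{e:kato}, for fixed dyadic $t$ the probability of this event tends to $\sigma(A,t)$ as $n\to\infty$.

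Thus, for large $n$, the following holds for all $j$ with probability at least $1-2M\delta=1-\eps$: until $t_j$ the word stays in one cell of $\cP_{j-1}$, but not in one cell of $\cP_j$. On this event $W$ has, for each $j$, a letter $B_j$ which lies in the same $\cP_{j-1}$-cell as the first letter, but not in the same $\cP_j$-cell. Since the partitions are nested, $B_1,\dots,B_M$ are distinct.

Now let $K$ be a random union of cells of $\cP_M$, in which each cell is included with probability $\eps$, independently of the others and of $W$. A word with $M$ distinct letters avoids $K$ with probability at most $(1-\eps)^M\le\eps$. So $W$ stays in $X\setminus K$ until time $1$ with probability at most $2\eps$. There are only finitely many possible $K$, so letting $n\to\infty$ shows that $\sigma(X\setminus K,1)$ has expectation at most $2\eps$. Since $m(K)$ has expectation $\eps$, some $K$ satisfies \eqref{e:ice}.
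\end{proof}

\begin{lemma}\label{l:bounded}
There is a $Q$-bounded set of positive measure.
\end{lemma}

\begin{proof}
Take $t$ from Lemma~\ref{l:fine} and let $\eta>0$ be the infimum. The functions $u_C$ above are given by $u_C=\int_0^\infty e^{-s}T^C_s1_C\,ds$. Hence $u_\cP=\sum_{C\in\cP}u_C$ satisfies
$$0\le u_\cP\le1,\qquad\int u_\cP\,dm\ge(1-e^{-t})\eta,\qquad\sum_{C\in\cP}Q(1_Cu_\cP)\le1 .$$
For $v\ge0$, the sum $\sum_{C\in\cP}Q(1_Cv)$ does not decrease under refinement, by (F1). So the set $\{v\mid\sum_{C\in\cP}Q(1_Cv)\le1\}$ contains $u_{\cP'}$ for all $\cP'$ finer than $\cP$. This set is closed and convex in $L^2$. Therefore a weak cluster point $u$ of the net $(u_\cP)$ satisfies $0\le u\le1$, $u\ne0$ and $\sum_{C\in\cP}Q(1_Cu)\le1$ for all $\cP$. Define
$$\nu(A)=\sup_\cP\sum_{C\in\cP}Q(1_{A\cap C}u).$$
By monotonicity under refinement, $\nu$ is finitely additive. It is bounded by $1$ and vanishes on null sets. If $A_n\uparrow A$, lower semicontinuity of $Q$ gives $\nu(A)\le\lim_n\nu(A_n)$. So $\nu$ is a measure, and $\nu=\rho m$ with $\rho\in L^1$.

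Choose $R$ such that $A=\{u\ge1/R,\ \rho\le R\}$ has positive measure. For a simple function $g=\sum_Cg_C1_C\ge0$ vanishing outside $A$, (F1) gives
$$Q(gu)\le\sum_Cg_C^2\,Q(1_Cu)\le\int g^2\,d\nu\le R\|g\|_2^2 .$$
By (F2), $gu\in\D$ for all $0\le g\in L^2(A)$. As $u\ge1/R$ on $A$, this proves $L^2(A)\subseteq\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dichotomy}]
The lemmas prove the first statement. By $\sigma$-finiteness there is a countable union of $Q$-bounded sets whose complement contains no $Q$-bounded set of positive measure. If this complement is not null, it therefore contains a hollow set of positive measure. Conversely, a hollow set meets every $Q$-bounded set in a null set.
\end{proof}

\begin{remark}
The set $K$ in \eqref{e:ice} is an abstract version of the ``crushed ice'' of Rauch/Taylor \cite{RT}. The nested partitions take the place of the Euclidean capacity estimates used there.
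\end{remark}

Hollow sets give rise to extensions which Green's formula does not see.

\begin{theorem}[Undetected extensions]\label{t:hollow}
If $Q$ is not $\sigma$-bounded, then it has a proper Dirichlet extension $\Qs$ for which {\rm(P)} fails. It can be chosen such that the following holds:
\begin{itemize}
\item[(a)] If $Q$ is irreducible, respectively recurrent, then so is $\Qs$.
\item[(b)] If $Q$ is stochastically complete, then so is $\Qs$, and \eqref{GF} holds for all $u\in D(L')\cap L^1$ with $L'u\in L^1$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $N$ be hollow with $0<m(N)<\infty$. The sum $\Ds=\D+L^2(N)$ is direct, so we can define
$$\Qs(v+g)=Q(v)+\|g\|_2^2,\qquad v\in\D,\ g\in L^2(N).$$
The form norm is equivalent to $\|v\|_Q+\|g\|_2$, so $\Qs$ is closed. For a normal contraction $C$ we have $C(v+g)=C(v)+g'$ with $|g'|\le|g|$, so $\Qs$ is Markovian. It is a proper extension of $Q$, and
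$$D(L')=D(L)+L^2(N),\qquad L'(v+g)=Lv .$$
Let $u=v+g\ge0$ satisfy $L'u\le0$. Then $v_-\in\D_N=\{0\}$. Hence $Q(v)=\as{Lv,v}\le0$ and $L'u=Lv=0$. So (P) fails.

(a) Recurrence means that $Q(e_n)\to0$ for some $e_n\in\D$ with $e_n\to1$ a.e.\ \cite[Theorem~1.6.3]{FOT}. This passes to every extension. Next, let $A$ be $\Qs$-invariant and $v\in\D$. Write $1_Av=v_1+g_1$ and $1_{X\setminus A}v=v_2+g_2$ with $v_i\in\D$ and $g_i\in L^2(N)$. Invariance gives $0=\Qs(1_Av,1_{X\setminus A}g_1)=\|1_{X\setminus A}g_1\|_2^2$, and likewise $1_Ag_2=0$. Since $g_1+g_2=0$, both vanish. So $1_Av\in\D$, and $A$ is $Q$-invariant.

(b) By \cite[Theorem~3.1]{HKLMS}, a Dirichlet form with generator $L$ is stochastically complete if and only if $\int Lv\,dm=0$ for all $v\in D(L)\cap L^1$ with $Lv\in L^1$. As $L^2(N)\subseteq L^1$, this gives \eqref{GF}. The generator of $\Qs$ is a restriction of $L'$, so $\Qs$ is stochastically complete.
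\end{proof}

\section{Forms of graph type}\label{s:graphtype}

\begin{definition}
The form $Q$ is \emph{of graph type} if the union of the spaces $L^2(A)$, with $A$ ranging over the $Q$-bounded sets, is dense in $(\D,\|\cdot\|_Q)$.
\end{definition}

In this section $Q$ is of graph type. Then $Q$ is $\sigma$-bounded, so there is an \emph{exhaustion}, by which we mean a sequence $A_n\uparrow X$ of $Q$-bounded sets of finite measure. For any exhaustion, $\bigcup_nL^2(A_n)$ is dense in $\D$, because $Q$ is bounded on $L^2(A)$ for $Q$-bounded $A$.

\begin{lemma}\label{l:silverstein}
For $0\le v\in\D$ there are $v_n\in L^2(A_n)$ with $0\le v_n\le v$ which converge to $v$ in $L^2$ and weakly in $\D$. Every Dirichlet extension of $Q$ is a Silverstein extension and satisfies {\rm(MP)}.
\end{lemma}

\begin{proof}
Take $a_n\in L^2(A_n)$ with $a_n\to v$ in $\D$ and put $v_n=|a_n|\wedge v$. The first claim follows from (F2). If $u\in\Ds$ and $0\le u\le v$, then the functions $u\wedge v_n\in L^2(A_n)\subseteq\D$ have bounded energy and converge to $u$. So $u\in\D$, and (MP) follows from Theorem~\ref{t:sharp}.
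\end{proof}

\subsection{Main part and killing}

The following is an elementary instance of the decomposition in \cite{Sch2}. It also explains our terminology.

Let $A$ be $Q$-bounded with $m(A)<\infty$. There is $k_A\in L^2(A)$ with $Q(f,1_A)=\as{f,k_A}$ for all $f\in L^2(A)$. For $C\subseteq A$ we have $0\le Q(1_C,1_A)\le Q(1_C)$. The first inequality holds because $(1_A+t1_C)\wedge1=1_A$ for $t\ge0$, and the second by (F1). Hence $k_A$ is nonnegative and bounded, and
$$E_A(f)=Q(1_Af)-\int k_Af^2\,dm$$
is a bounded form on $L^2$. If $f$ takes the constant value $f_C$ on each cell $C$ of a finite partition of $A$, then
$$E_A(f)=\frac12\sum_{C\ne C'}b(C,C')(f_C-f_{C'})^2,\qquad b(C,C')=-Q(1_C,1_{C'})\ge0 .$$
So $E_A$ is Markovian and increases with $A$, while $k_{A'}\le k_A$ on $A$ for $A\subseteq A'$ by (F1). We set
$$E=\sup_AE_A,\qquad k=\lim_{n\to\infty}k_{A_n},\qquad Q^{\max}(f)=E(f)+\int kf^2\,dm .$$
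These forms are closed and Markovian on their domains of finiteness in $L^2$.

For bounded $f\in L^2$ we have $E_A(f)=Q(1_Af)-Q(1_Af^2,1_A)$. This shows $E_{A\cap A_n}\uparrow E_A$, so that $E=\lim_nE_{A_n}$ for every exhaustion. It also shows, by (F3), that
\begin{equation}\label{e:main}
E(f)\le\Qs(f)\qquad\text{for every Dirichlet extension $\Qs$ and all } f\in\Ds\cap L^\infty .
\end{equation}
Finally, let $f\in L^2(A_l)$. Then $Q(f)=E_{A_n}(f)+\int k_{A_n}f^2\,dm$ for $n\ge l$, and $n\to\infty$ gives $Q(f)=Q^{\max}(f)$. By density, $Q^{\max}$ is a Dirichlet extension of $Q$.

\subsection{Uniqueness among all extensions}

\begin{theorem}[Characterization of maximality]\label{t:unique}
Let $Q$ be of graph type. Then the following assertions are equivalent:
\begin{itemize}
\item[(i)] $Q$ has no proper Dirichlet extension.
\item[(ii)] {\rm(P)} fails for the pair $Q,Q^{\max}$, and $\int_{\{u\ge1\}}k\,dm<\infty$ for all $u\in D(E)$.
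\item[(iii)] $(u-\eps)_+\in\D$ for all $u\in D(E)\cap L^\infty$ and $\eps>0$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:silverstein} and Theorem~\ref{t:pairs}, the first condition in (ii) means $Q=Q^{\max}$. Let $\kappa=km$, a $\sigma$-finite measure.

(ii) $\Longrightarrow$ (iii): The function $(u-\eps)_+\in D(E)$ is bounded and vanishes outside $\{u/\eps\ge1\}$. So it lies in $D(Q^{\max})=\D$.

(iii) $\Longrightarrow$ (i): Let $0\le u\in\Ds\cap L^\infty$. By \eqref{e:main}, all $(u-\eps)_+$ lie in $\D$, and so does $u$ by (F2). Such $u$ span a dense subspace of $\Ds$.

(i) $\Longrightarrow$ (ii): Clearly $Q=Q^{\max}$. Suppose $\kappa(u\ge1)=\infty$ for some $u\in D(E)$. We may assume $0\le u\le1$. For an infinite measure $\lambda\le\kappa$ put
$$V_\lambda(f)=\inf_{t\in\RR}\int(f-t)^2\,d\lambda .$$
At most one $t$ makes the integral finite, and this $t$ depends linearly on $f$. So $V_\lambda$ is a Markovian quadratic form, and it equals $\int f^2d\lambda$ for $f\in L^2(\lambda)$. It is also lower semicontinuous on $L^2$. Indeed, if $f_n\to f$ a.e.\ and $\int(f_n-t_n)^2d\lambda$ is bounded, then Fatou's lemma shows first that $(t_n)$ is bounded and then that $V_\lambda(f)\le\liminf_n\int(f_n-t_n)^2d\lambda$.

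Consequently, if $\kappa=\lambda_0+\sum_{j\ge1}\lambda_j$ with finitely or countably many infinite measures $\lambda_j$, $j\ge1$, then
$$\Qs(f)=E(f)+\int f^2\,d\lambda_0+\sum_{j\ge1}V_{\lambda_j}(f)$$
is a Dirichlet extension of $Q$. We choose the decomposition such that $\Ds\not\subseteq L^2(\kappa)$, which contradicts (i).

\emph{Case 1: $\kappa(a<u<b)<\infty$ for some $0<a<b<1$.} Let $\lambda_1=\kappa|_{\{u\ge b\}}$ and $\lambda_0=\kappa|_{\{u<b\}}$. Then $f=((u-a)_+/(b-a))\wedge1$ lies in $\Ds$ but not in $L^2(\kappa)$.

\emph{Case 2: $\kappa(a<u<b)=\infty$ for all $0<a<b<1$.} Split $X$ into sets of finite $\kappa$-measure, and subdivide them finely according to the values of $u$. This gives a partition $X_1,X_2,\dots$ of $X$ and numbers $t_j\in[0,1]$ with $\sum_j\int_{X_j}(u-t_j)^2d\kappa\le1$. For $j,l\ge1$ choose
$$B_{j,l}\subseteq\{|u-t_j|\le2^{-j-l}\}\qquad\text{with}\qquad2^{j+l}\le\kappa(B_{j,l})<\infty .$$
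Put $\theta_j=\sum_l1_{B_{j,l}}/\kappa(B_{j,l})$ and $\theta=\sum_j\theta_j\le1$. The measures $\lambda_j=(\theta_j+(1-\theta)1_{X_j})\kappa$ are infinite and add up to $\kappa$. Moreover,
$$V_{\lambda_j}(u)\le4^{-j}+\int_{X_j}(u-t_j)^2\,d\kappa .$$
So with $\lambda_0=0$ we have $u\in\Ds$, whereas $u\notin L^2(\kappa)$.
\end{proof}

\begin{remark}
The idea of turning killing into jumps to a boundary point is due to Schmidt \cite{Sch2}, who used it to show that a maximal Silverstein extension need not exist. Case~2 needs infinitely many such points at once.
\end{remark}

\section{Application to regular Dirichlet forms}\label{s:regular}

Let $X$ be a locally compact separable metric space, $m$ a Radon measure of full support and $Q$ a regular Dirichlet form. Write $\tilde v$ for a quasi-continuous version of $v\in\D$. Let $S_0$ be the set of Radon measures $\mu\ge0$ of finite energy integral, including $\mu=0$. We use the following facts from \cite[Sections~2.1 and~2.2]{FOT}.
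\begin{itemize}
\item A quasi-continuous function which is nonnegative a.e.\ is nonnegative q.e.
\item Measures in $S_0$ charge no set of capacity zero.
\item The functionals $v\mapsto\int\tilde v\,d\mu$, $\mu\in S_0$, are exactly the positive continuous linear functionals on $\D$.
\end{itemize}
For $\mu\in S_0$ let $Q^\mu$ be the form $Q$ with domain $\{\tilde v\mid v\in\D,\ \tilde v\in L^2(\mu)\}$, considered on $L^2(X,m+\mu)$. It is a Dirichlet form, since its form norm is that of the closed perturbation of $Q$ by $\mu$ \cite[Section~6.1]{FOT} and its domain contains $\D\cap C_c(X)$.

\begin{theorem}[Range of validity of the criterion]\label{t:regular}
Let $Q$ be regular. Then the following assertions are equivalent:
\begin{itemize}
\item[(i)] $Q$ is of graph type.
\item[(ii)] For all $\mu\in S_0$, every Dirichlet extension of $Q^\mu$ satisfies {\rm(MP)}.
\item[(iii)] For all $\mu\in S_0$, every proper Dirichlet extension of $Q^\mu$ satisfies {\rm(P)}.
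\end{itemize}
Moreover, all the forms $Q^\mu$ are maximal if and only if $Q$ is of graph type and satisfies the equivalent conditions of Theorem~\ref{t:unique}.
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii): Let $(A_n)$ be an exhaustion. The functional $v\mapsto\int\tilde v\,d\mu$ is positive and bounded on each $L^2(A_n)$. So it is given on all these spaces by one density $\rho\ge0$ with respect to $m$. For $0\le v\in\D$ and $v_n$ as in Lemma~\ref{l:silverstein}, we obtain
$$\int\tilde v\,d\mu=\lim_{n\to\infty}\int v_n\rho\,dm=\int v\rho\,dm,$$
where the last step uses Fatou's lemma and $v_n\le v$. By regularity, $\mu=\rho m$.

The sets $A_n'=A_n\cap\{\rho\le n\}$ are $Q^\mu$-bounded. Apply Lemma~\ref{l:silverstein} with this exhaustion to $0\le v\in D(Q^\mu)$. A subsequence of $(v_n)$ converges in $L^2(m+\mu)$ by dominated convergence, and hence weakly in $D(Q^\mu)$. So $Q^\mu$ is of graph type, and Lemma~\ref{l:silverstein} gives (ii).

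(ii) $\Longrightarrow$ (iii): This follows from Theorem~\ref{t:pairs}.

(iii) $\Longrightarrow$ (i): By Theorem~\ref{t:hollow} with $\mu=0$, the form $Q$ is $\sigma$-bounded. Let $(A_n)$ be an exhaustion and let $\D_0$ be the closure of $\bigcup_nL^2(A_n)$ in $\D$. The restriction of $Q$ to $\D_0$ is of graph type, so $Q$ is a Silverstein extension of it.

Let $\Pi$ be the orthogonal projection of $\D$ onto $\D_0$. We use an argument from \cite{SV}. For $0\le v\in\D$ we have $v\wedge\Pi v\in\D_0$ and
$$\|v-v\wedge\Pi v\|_Q=\|(v-\Pi v)_+\|_Q\le\|v-\Pi v\|_Q .$$
Therefore $\Pi v\le v$.

Suppose $\D_0\ne\D$. The range of $G$ is dense in $\D$, so $h=(1-\Pi)Gf\ne0$ for some $f\ge0$. For $0\le v\in\D$ we have $\as{h,v}_Q=\as{f,v-\Pi v}\ge0$. Hence $\as{h,v}_Q=\int\tilde v\,d\mu$ for some nonzero $\mu\in S_0$ and all $v\in\D$. Taking $v=1_{A_n}\in\D_0$ shows that the absolutely continuous part of $\mu$ vanishes on each $A_n$. So $\mu$ is carried by an $m$-null set $Z$.

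A function in $D(Q^\mu)$ which vanishes outside $Z$ vanishes $m$-a.e., hence q.e., hence $\mu$-a.e. Thus $Z$ is hollow for $Q^\mu$ and has positive measure. By Theorems~\ref{t:dichotomy} and~\ref{t:hollow}, this contradicts (iii).

We turn to the last statement. If all $Q^\mu$ are maximal, then (iii) holds vacuously and $Q=Q^0$ is maximal. Conversely, let $Q$ be maximal and of graph type, and let $u\ge0$ be a bounded function in the domain of an extension of $Q^\mu$. By (F3), the numbers $E_{A_n'}(u)$ are bounded, so $u\in D(E)$. Theorem~\ref{t:unique} gives $(u-\eps)_+\in\D\cap L^2(\mu)=D(Q^\mu)$ for all $\eps>0$. So $u\in D(Q^\mu)$ by (F2).
\end{proof}

\section{There is no Borel criterion}\label{s:borel}

Let $\Sigma$ be the set of finite sequences in $\NN=\{0,1,\dots\}$, and write $si$ for $s\in\Sigma$ followed by $i\in\NN$. A \emph{tree} is a nonempty subset of $\Sigma$ which is closed under initial segments. It is \emph{well-founded} if it has no infinite branch. The trees form a compact subset of $\{0,1\}^\Sigma$, and the set of well-founded trees is not analytic \cite[Theorems~14.11 and~27.1]{Kec}.

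Let $X=\Sigma\times\NN$, and fix a probability measure $m$ of full support on $X$. We identify a Dirichlet form on $\ell^2(X,m)$ with its resolvent $G$. This is a point in the Polish space of self-adjoint contractions with the strong operator topology.

\begin{theorem}[Complexity of uniqueness]\label{t:borel}
There is a Borel map $T\mapsto Q_T$ from trees to irreducible, recurrent, $\sigma$-bounded Dirichlet forms on $\ell^2(X,m)$ such that
\begin{itemize}
\item[(a)] no Dirichlet extension of $Q_T$ satisfies {\rm(P)},
\item[(b)] $Q_T$ is maximal if and only if $T$ is well-founded.
\end{itemize}
Consequently, the set of maximal forms is not analytic, and in particular not Borel. The same holds for the set of forms all of whose proper extensions satisfy {\rm(P)}.
\end{theorem}

The last two statements follow from (a) and (b), since Borel preimages of analytic sets are analytic. We now construct $Q_T$.

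Fix $\pi:\NN\to\NN$ taking each value infinitely often. Replace $T$ by the tree of all $(n_1,\dots,n_l)$ with $(\pi(n_1),\dots,\pi(n_l))\in T$. This operation is continuous and does not change whether the tree is well-founded. After it, a tree with an infinite branch contains a subtree $S$ in which every node has infinitely many children.

Let $o=(\emptyset,0)\in X$. We form a weighted graph on the vertex set $X\sqcup T$. The vertices in $T$ carry no mass and are called \emph{hubs}. The edges are:
\begin{itemize}
\item[(1)] from $(s,i)$ to the hub $s$, of weight $1$, if $s\in T$;
\item[(2)] from $(s,i)$ and from $(s,i+1)$ to the hub $si$, of weight $2^i$, if $si\in T$;
\item[(3)] from $(s,i)$ to $(s,i+1)$, of weight $2^i$, if $s\in T$ and $si\notin T$;
\item[(4)] from $x=(s,i)$ to $o$, of weight $m(x)$, if $s\notin T$.
\end{itemize}
The energy of a function on the vertices is the sum of $b(x,y)(f(x)-f(y))^2$ over all edges, where $b$ is the weight. For $f\in\ell^2(X,m)$ let $Q_T(f)$ be the infimum of the energy over all choices of values at the hubs.

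\begin{lemma}\label{l:construction}
$Q_T$ is an irreducible, recurrent, $\sigma$-bounded Dirichlet form satisfying {\rm(a)}, and $T\mapsto Q_T$ is Borel.
\end{lemma}

\begin{proof}
Each hub is joined to infinitely many points of $X$ by edges of weight $1$. Finite energy therefore forces $f(s)=\lim_if(s,i)$. So $Q_T$ is a quadratic form, and it is clearly Markovian. If $f_n\to f$ pointwise on $X$ with bounded energy, then the values at each hub are bounded. A diagonal argument and Fatou's lemma give lower semicontinuity.

Every point of $X$ has finite weighted degree, so $Q_T$ is densely defined and $\sigma$-bounded. Since $Q_T(1)=0$ and the graph is connected, $Q_T$ is recurrent and irreducible. For any extension we have $\as{L'u,1}=\Qs(u,1)=0$, which gives (a).

Enumerate all edges which occur for some tree. Define $Q_{T,n}$ like $Q_T$, but using only those of the first $n$ edges which are present for $T$. This is a bounded form, and it is locally constant in $T$. The same diagonal argument shows $Q_{T,n}\uparrow Q_T$. Hence the resolvents converge strongly \cite[Theorem~S.14]{RS}, and $T\mapsto Q_T$ is a pointwise limit of continuous maps.
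\end{proof}

\begin{lemma}\label{l:illfounded}
If $T$ has an infinite branch, then $Q_T$ is not maximal.
\end{lemma}

\begin{proof}
Take $S\subseteq T$ as above. We define a colouring $\chi$ of $X\sqcup(T\setminus S)$ with values in $\{0,1\}$.
\begin{itemize}
\item For $s\in S$ let $\chi(s,0)=0$, and let $\chi(s,i+1)\ne\chi(s,i)$ exactly if $si\in S$.
\item Each $t\in T\setminus S$ extends a unique $si\notin S$ with $s\in S$. The hub $t$ and all points $(t,j)$ get the colour $\chi(s,i)=\chi(s,i+1)$.
\item The points $(s,i)$ with $s\notin T$ get the colour $0$.
\end{itemize}
Split each hub in $S$ into two hubs, one of each colour. Attach each of its edges to the copy which has the colour of the other endpoint. Now every edge joins vertices of equal colour.

For $s\in S$ both colours occur infinitely often among the points $(s,i)$. So every hub still has infinitely many edges of weight $1$, and as in Lemma~\ref{l:construction} the new graph defines a Dirichlet form $\Qs$. For $f\in D(Q_T)$ both copies of $s$ are forced to take the value $f(s)$, so $\Qs$ extends $Q_T$. Finally, $\Qs(\chi)=0$, whereas $\chi\notin D(Q_T)$ because $\chi(\emptyset,i)$ does not converge.
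\end{proof}

\begin{lemma}\label{l:wellfounded}
If $T$ is well-founded, then $Q_T$ is maximal.
\end{lemma}

\begin{proof}
Let $\Qs$ be a Dirichlet extension and $\D=D(Q_T)$. For $s\in\Sigma$ let $H_s$ be the set of hubs extending $s$, including $s$ itself if $s\in T$, and let $X_s=H_s\times\NN\subseteq X$. We show by induction over the well-founded tree that
\begin{equation}\label{e:ind}
1_{X_s}f\in\D\qquad\text{for all bounded } f\in\Ds\text{ and } s\in T .
\end{equation}

Assume this for all children of $s$, and fix $f$. Then $f(t)=\lim_jf(t,j)$ exists for each hub $t\in H_s\setminus\{s\}$. Let
$$Y_n=\bigcup_{i\le n}\big(\{(s,i)\}\cup X_{si}\big),\qquad\varphi=1_{Y_n}.$$
The hypothesis, applied to $1$, $f$ and $f^2$, gives $\varphi,\varphi f,\varphi f^2\in\D$. The value of $\varphi$ at a hub is $1$ on $\bigcup_{i\le n}H_{si}$ and $0$ elsewhere. A direct computation and (F3) for $\Qs$ now give
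$$\sum_{\text{edges}}b(x,y)\varphi(x)\varphi(y)(f(x)-f(y))^2=Q_T(\varphi f)-Q_T(\varphi f^2,\varphi)\le\Qs(f).$$
Letting $n\to\infty$, we see that the energy of $f$ on the edges within $X_s\cup(H_s\setminus\{s\})$ is at most $\Qs(f)$.

In particular, the edges of types (2) and (3) give $2^i(f(s,i)-f(s,i+1))^2\le2\Qs(f)$ for all $i$. So $f(s,i)$ converges geometrically to a limit $f(s)$, and the edges of type (1) at $s$ carry finite energy. The edges leaving $X_s\cup H_s$ have finite total weight, and $f$ is bounded. This proves \eqref{e:ind}.

For bounded $f\in\Ds$ the function $f-1_{X_\emptyset}f$ lies in $\D$ as well, since only edges of type (4) contribute to its energy. So $\Ds\cap L^\infty\subseteq\D$, and $\Qs=Q_T$.
\end{proof}

Theorem~\ref{t:borel} follows from Lemmas~\ref{l:construction}, \ref{l:illfounded} and~\ref{l:wellfounded}.

\begin{remark}
On this space, recurrence and stochastic completeness both amount to the closed condition $G1=1$. Theorem~\ref{t:borel} therefore separates uniqueness of Dirichlet extensions from the other two properties studied in \cite{HKLMS}. It cannot be decided by countably many limit operations on the matrix elements of the resolvent.
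\end{remark}

\section{Application to graphs}\label{s:graphs}

Let $(b,c)$ be a weighted graph over a countable set $V$ with $\sum_yb(x,y)<\infty$ for all $x$, and let $m$ have full support. Let $Q$ be the closure on $\ell^2(V,m)$ of the restriction of
$$\widetilde Q_{b,c}(u)=\frac12\sum_{x,y\in V}b(x,y)(u(x)-u(y))^2+\sum_{x\in V}c(x)u(x)^2$$
to finitely supported functions. Finite sets are $Q$-bounded, so $Q$ is of graph type. An exhaustion by finite sets shows that $k=c/m$, and that $E$ and $Q^{\max}$ are $\widetilde Q_{b,0}$ and $\widetilde Q_{b,c}$ on their maximal domains in $\ell^2(V,m)$. Theorem~\ref{t:unique} gives the following.

\begin{coro}\label{c:graphs}
The following assertions are equivalent:
\begin{itemize}
\item[(i)] $Q$ has no proper Dirichlet extension.
\item[(ii)] $Q=Q^{\max}$, and $\sum_{x:\,u(x)\ge1}c(x)<\infty$ for all $u\in\ell^2(V,m)$ with $\widetilde Q_{b,0}(u)<\infty$.
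\end{itemize}
If $m(V)<\infty$, the second condition in {\rm(ii)} says $\sum_xc(x)<\infty$.
\end{coro}

\begin{remark}
For $c=0$ the corollary is known, see \cite{HKLW,Sch3,KLS}. For $c\ne0$ the condition $Q=Q^{\max}$ of \cite[Section~6]{HKLMS} does not suffice, as the case $b=0$, $c=1$ on an infinite set of finite measure shows.
\end{remark}

\section{Application to weighted manifolds and metric graphs}\label{s:manifolds}

\begin{coro}
Let $Q$ be the Dirichlet energy on $W_0^1(M,m)$ for a weighted manifold of positive dimension, or the form of a metric graph with at least one edge as in \cite[Section~8]{HKLMS}. Then $Q$ has a proper Dirichlet extension for which {\rm(P)} fails and which has the properties {\rm(a)} and {\rm(b)} of Theorem~\ref{t:hollow}.
\end{coro}

\begin{proof}
Suppose $A$ is $Q$-bounded and $m(A)>0$. We may assume that $A$ lies in a relatively compact coordinate ball, or in an edge. The unit ball of $L^2(A)$ is then bounded in $W^1$ and hence compact by Rellich's theorem. This is impossible, as $m$ has no atoms. So Theorem~\ref{t:hollow} applies.
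\end{proof}

\begin{remark}
The corollary includes closed manifolds, where $Q$ is recurrent and $W_0^1=W^1$.

The same reasoning shows that the form $Q(f)=\int\psi|\hat f|^2d\xi$ of a symmetric L\'evy process on $\RR^n$ is maximal if and only if $\psi$ is bounded. If $\psi$ is bounded, then $\D=L^2$. Conversely, if $Q$ is maximal, there is a $Q$-bounded set $A$ of finite positive measure. Testing with the real and imaginary parts of $1_Ae^{i\xi\cdot x}$ bounds $\int\psi(\xi+\eta)|\hat1_A(\eta)|^2d\eta$ uniformly in $\xi$. Since $\psi(\xi)\le2\psi(\xi+\eta)+2\psi(\eta)$, the symbol is bounded.
\end{remark}

\end{document}
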